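\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}

\title{When the counterexample is the rule:\\ fictitious play in random games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study fictitious play in two-player games with i.i.d.\ payoffs. For normal or uniform payoffs, if both players have at least three strategies and one of them has many, then with high probability the game contains attracting cycles like the one in Shapley's counterexample. The proportion of games with the fictitious play property therefore tends to zero. The property also fails in large square games with power-law payoffs. When the tail index is below two, fictitious play fails with high probability from a fixed starting profile, even if a pure Nash equilibrium exists.
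\end{abstract}

\section{Introduction}

\subsection{Background and motivation}
In fictitious play (FP), each player repeatedly chooses a best response to the empirical distribution of the opponent's past choices \cite{Bro}. A game has the \emph{fictitious play property} if these distributions always approach the set of Nash equilibria. Zero-sum games have the property \cite{Rob}, and so do games with identical interests \cite{MS} and nondegenerate games in which one player has two strategies \cite{Ber}. Shapley \cite{Sha} found a $3\times3$ game that does not: the empirical distributions circle forever around a hexagon.

These results do not say which behaviour is typical. Amiet, Collevecchio and Hamza \cite{ACH} settled the corresponding question for two processes without memory. In a large game with i.i.d.\ payoffs, best-response dynamics is trapped in a cycle, while better-response dynamics finds a pure Nash equilibrium (PNE) if there is one. It is natural to hope that responding to the whole history cures the first process. Indeed, FP converges in zero-sum games such as matching pennies, where best-response dynamics cycles.

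We show that it does not. Under the normal or the uniform distribution, the proportion of $K\times m$ games with the fictitious play property tends to zero as $K\to\infty$, uniformly in $3\le m\le K$. By \cite{Ber} the proportion is one when $m=2$, so the range of $m$ cannot be enlarged. The cycles that we find also trap Hedge and the replicator dynamics.

It is not enough to find Shapley's game as a subgame. None of the remaining strategies may be a best response anywhere along the polygon, and in a large game this is a severe constraint. For normal payoffs we meet it with very small hexagons, in subgames close to zero-sum. For uniform payoffs we use heptagons in which one strategy is played for a vanishing fraction of the time; these appear at many different scales. For heavy tails we show that FP follows the path of best-response dynamics, at an exponentially decreasing speed.

\subsection{Related work}
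Best-response dynamics in random games is now well understood; see \cite{Hei,JSST1,JSST2,KLZ,WH}. It depends only on the ordering of the payoffs, whereas FP depends on their values. The closest work on FP is by Pangallo, Heinrich and Farmer \cite{PHF}. They found by simulation that best-response cycles predict the non-convergence of FP and of other learning rules in random games. Part (2) of Theorem~\ref{th:main} proves such a statement for heavy tails. We know of no earlier theorem giving the limiting probability of the fictitious play property.

Our deterministic tools are mostly known. The return matrix of a cycle of FP and its determinant were studied by Krishna and Sj\"ostr\"om \cite{KS}. Biggar and Papadimitriou \cite{BP} give a general spectral test for stability. Polygons that shrink to the equilibrium as the game becomes zero-sum appear in \cite{GH,SSH}. The transfer of attractors of FP to other learning rules goes back to \cite{GH,BHS,HSV,VZ}. We prove the versions that we need.

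B\'ar\'any, Vempala and Vetta \cite{BVV} used random convex hulls to find equilibria of small support, and we use a similar picture to find cycles. Hart, Rinott and Weiss \cite{HRW} showed that light and heavy tails behave differently for evolutionarily stable strategies.

\section{Notation and main results}

Player 1 chooses a row in $[K]=\{1,\dots,K\}$ and player 2 a column in $[m]$, where $3\le m\le K$. The entries of their payoff matrices $A,B\in\R^{K\times m}$ are i.i.d.\ with distribution $F$. Let $\Delta$ be the set of mixed profiles, and identify pure profiles with its vertices. At $z=(x,y)\in\R^K\times\R^m$, the \emph{score} of row $i$ is $(Ay)_i$ and that of column $j$ is $(x^{\mathsf T}B)_j$. The best responses are the strategies of highest score. They do not change if we add a constant to a column of $A$ or to a row of $B$, or multiply $A$ or $B$ by a positive number. We call games related in this way \emph{equivalent}.

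\begin{definition}
\emph{Fictitious play} starts at a time $t_0>0$ from a point $z(t_0)\in t_0\Delta$, the prior. It evolves by $z(t+1)=z(t)+e$, where $e$ is a profile of pure best responses at $z(t)$. It \emph{converges} if the distance from $z(t)/t$ to the set of Nash equilibria tends to zero. A game has the \emph{fictitious play property} if FP converges from every prior. FP \emph{started at a pure profile} $e$ is the case $t_0=1$, $z(1)=e$.
\end{definition}

\begin{definition}
A \emph{$\delta$-path} is a Lipschitz curve $z(t)$, $t\ge t_0$, with $z(t_0)\in t_0\Delta$ and $\dot z\in\Delta$, such that for almost every $t$ each player's component of $\dot z(t)$ gives mass at least $1-\delta$ to the strategies whose score is within $\delta t$ of her highest.

A \emph{trap} is a closed polygon $\Gamma\subset\Delta$ that contains no Nash equilibrium and has the following property. There are a nonempty open set $O\subset\Delta$ and constants $C,\delta_0>0$ such that every $\delta$-path with $\delta\le\delta_0$ and $z(t_0)/t_0\in O$ satisfies
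\[
\limsup_{t\to\infty}\operatorname{dist}(z(t)/t,\Gamma)\le C\delta .
\]
\end{definition}

Continuous-time FP is a $0$-path. FP, linearly interpolated, is an $O(1/t_0)$-path. So a game with a trap lacks the fictitious play property, in both discrete and continuous time.

Besides normal distributions, we consider two classes of distributions with a density $f$.
\begin{itemize}
\item $F$ is \emph{of bounded type} if it has a finite upper endpoint $x_F$ and $f(x_F-x)\asymp x^{\kappa-1}$ as $x\downarrow0$, for some $\kappa>0$. Uniform and beta distributions are examples.
\item $F$ is \emph{heavy-tailed with index} $\alpha>0$ if $f(x)\le C|x|^{-1-\alpha}$ for all $x$, and $x^{1+\alpha}f(x)$ has a positive limit as $x\to+\infty$. Pareto, Cauchy and Student distributions are examples.
\end{itemize}
We write \emph{whp} for ``with probability tending to one as $K\to\infty$, uniformly in $m$''. The letters $c$ and $C$ denote positive constants that may change from line to line.

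\begin{theorem}\label{th:main}\
\begin{enumerate}
\item Let $F$ be normal or of bounded type, and let $3\le m\le K$. Whp the game has at least $(\log K)^{1/2}/(\log\log K)^3$ traps. In particular,
\[
\PP(\text{the game has the fictitious play property})\longrightarrow0 .
\]
If $F$ is normal, the lower bound on the number of traps can be multiplied by $\log m$.
\item Let $F$ be heavy-tailed with index $\alpha$, and let $m=K$. Whp there is a pure profile from which FP does not converge. If $\alpha<2$, then
\[
\PP(\text{FP started at }(1,1)\text{ converges})\longrightarrow0 .
\]
\end{enumerate}
\end{theorem}

When $m=K$, a PNE exists with probability tending to $1-e^{-1}$. So for $\alpha<2$, conditionally on its existence, FP whp misses it, whereas better-response dynamics whp reaches it \cite{ACH}.

In square games with normal payoffs, part (1) gives $(\log K)^{3/2-o(1)}$ traps. This is more than the number of equilibria to which continuous-time FP can robustly converge along a cyclic sequence of play. By \cite{KS}, in almost every game such equilibria have support size at most two. The expected number of PNE is one. The expected number of equilibria of support size two is the square of the expected number of edges with positive outer normal in the convex hull of $K$ normal points in the plane. It is $O(\log K)$ by \cite{RS}.

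\begin{corollary}\label{co:learn}
In the setting of Theorem~\ref{th:main} (1), the following hold whp.
\begin{enumerate}
\item If both players use Hedge, with learning rates at least $t^{-\theta}$ for some $\theta<1$, then with positive probability their empirical distributions eventually stay a positive distance from all Nash equilibria.
\item The same is true of the time averages of the replicator dynamics, for an open set of initial conditions.
\end{enumerate}
\end{corollary}

\begin{proof}
Fix a trap, and take $\delta$ so small that the $2C\delta$-neighbourhood of $\Gamma$ contains no equilibrium.

Hedge plays each strategy with probability proportional to the exponential of its score times the learning rate. Every finite history has positive probability, so for large $t_0$ we have $z(t_0)/t_0\in O$ with positive probability. The probability of playing at time $t$ a strategy more than $\delta t/2$ below the best is at most $K\exp(-\delta t^{1-\theta}/2)$. This is summable. So for large $t_0$ the rest of the play is a $\delta$-path with positive probability.

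The replicator dynamics can be written as $\dot x_i\propto\exp((Ay)_i+u_i)$ and $\dot y_j\propto\exp((x^{\mathsf T}B)_j+v_j)$, where $\dot z\in\Delta$ is the current mixed profile. Take $z(t_0)\in t_0O$, with $(u,v)$ in the unit ball and $t_0$ large. This gives $\delta$-paths whose initial mixed profiles fill an open set.
\end{proof}

Two limitations should be noted. Part (1) does not say that the basins of the traps are large, and it uses the freedom to choose the prior. We do not determine what FP does from a fixed pure profile under normal or uniform payoffs. Also, unlike \cite{ACH}, we do not cover every continuous distribution; the exponential distribution, for instance, is left open.

\section{Polygons and a counting bound}

This section collects the tools for part (1). We first work in a $3\times3$ game.

An \emph{itinerary} is a cyclic list $e_1,\dots,e_L$ of distinct pure profiles, using all six strategies, in which consecutive profiles differ for exactly one player. Switch $l$ is the passage from $e_l$ to $e_{l+1}$. Let $\varphi_l(z)$ be the score of the strategy abandoned at this switch minus the score of the strategy adopted. We require $\varphi_l(e_l)<0$. Playing $e_l$ until $\varphi_l$ vanishes is the linear map
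\[
P_lz=z+d\,e_l,\qquad d=-\varphi_l(z)/\varphi_l(e_l),
\]
and we call $d$ the duration of phase $l$. The duration depends only on the differences between scores of the same player, which form a four-dimensional space. So $P=P_L\cdots P_1$ induces a linear map $T$ on the three-dimensional space of score differences with $\varphi_L=0$.

The itinerary is \emph{stable} if $T$ has a simple eigenvalue $\lambda>1$, larger in modulus than the others, with an eigenvector $\zeta$ starting from which
\begin{enumerate}
\item[(a)] all the durations $d_1,\dots,d_L$ are positive, and
\item[(b)] at each switch $l$, the best responses are exactly the three strategies in $e_l$ and $e_{l+1}$.
\end{enumerate}
In that case put
\begin{equation}\label{eq:z0}
z_0=\frac1{\lambda-1}\sum_{l=1}^Ld_le_l,\qquad z_l=z_{l-1}+d_le_l .
\end{equation}
Then $z_L=\lambda z_0$, and the score differences at $z_0$ are $(T\zeta-\zeta)/(\lambda-1)=\zeta$. Write $|z|$ for the common total mass of $x$ and $y$. The \emph{polygon} of the itinerary is the closed polygon $\Gamma$ with vertices $p_l=z_l/|z_l|$.

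\begin{lemma}\label{le:trap}
Suppose that a $3\times3$ subgame has a stable itinerary, and that no strategy outside the subgame is a best response at any point of its polygon $\Gamma$. Then $\Gamma$ is a trap.
\end{lemma}

\begin{proof}
Constants in this proof depend on the game. At every point of $\Gamma$, three rows have positive weight and at most two are best responses. So $\Gamma$ contains no equilibrium.

Consider $P$ on the space of all $z$ in the full game with $\sum x_i=\sum y_j$ and $\varphi_L(z)=0$. It acts as $T$ on the score differences of the subgame, and it fixes every $z$ for which these vanish. Hence $\lambda$ is a simple eigenvalue of $P$, larger in modulus than the others. The map $p\mapsto Pp/|Pp|$ on $\{|p|=1\}$ is therefore a contraction near its fixed point $p_0$, in a suitable norm.

Now suppose that a $\delta$-path has $\varphi_{l-1}(z(t))=0$, with $z(t)/t$ close to $p_{l-1}$. Along the side $[p_{l-1},p_l]$, the function $\varphi_{l-1}$ decreases from zero and $\varphi_l$ decreases to zero. By (b) and the hypothesis, all strategies outside $e_{l-1},e_l,e_{l+1}$ are below the best by a fixed margin near this side. So while $z(s)/s$ is near the side, $\dot z(s)=e_l+O(\delta)$ except in the two regions
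\[
\varphi_{l-1}(z(s))\ge-\delta s\qquad\text{and}\qquad\varphi_l(z(s))\le\delta s .
\]
These regions are disjoint and lie near the two ends of the side.

In the first region, the player who does not move at switch $l-1$ has only one strategy within $\delta s$ of her best. The function $\varphi_{l-1}$ depends only on her component of $z$, so it decreases at a rate bounded away from zero. The path therefore leaves this region after a time $O(\delta t)$ and does not return to it during this phase. In the same way, $\varphi_l$ reaches zero within a time $O(\delta t)$ of the path entering the second region. Let $t'$ be the time at which it does. Then
\[
z(s)=z(t)+(s-t)e_l+O(\delta t)\qquad(t\le s\le t').
\]
This estimate also shows that the path does stay near the side. As $\varphi_l(z(t'))=0$, we obtain $z(t')=P_lz(t)+O(\delta t)$.

It follows that the normalised positions $q_n$ at the ends of successive laps satisfy $\|q_{n+1}-p_0\|\le\theta\|q_n-p_0\|+C\delta$ with $\theta<1$, provided $q_n$ is near $p_0$. Let $O$ be a small neighbourhood of the midpoint of the last side. By the same argument, a path starting in $O$ reaches $\{\varphi_L=0\}$ near $p_0$. Induction gives $\limsup\|q_n-p_0\|\le C\delta$, and the lemma follows.
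\end{proof}

We need two families of stable itineraries. For the first, label the strategies $a_k$, $k\in\mathbb Z/6\mathbb Z$, with rows odd and columns even. Write $u(a',a)$ for the payoff of $a'$ against $a$. Rock--paper--scissors is the game $(A^\circ,B^\circ)$ with
\[
u(a_{k+1},a_k)=1,\qquad u(a_{k-1},a_k)=-1,\qquad u(a_{k+3},a_k)=0 .
\]
The \emph{hexagon} is the itinerary $e_k=\{a_{k-1},a_k\}$. Let $\mathcal D$ be the six-dimensional space of $3\times3$ matrices with zero row sums. It contains $B^\circ$.

\begin{proposition}\label{pr:hex}
There are $c,C>0$ and arbitrarily small neighbourhoods $\mathcal U$ of $A^\circ$ and $\mathcal V\subset\mathcal D$ of $B^\circ$ with the following property. For every $A'\in\mathcal U$ and $\eta\in(0,1]$, there is a set of $D\in\mathcal V$ of Lebesgue measure at least $c\eta$ for which the hexagon is stable in $(A',D)$ and all score differences on its polygon are at most $C\eta$.
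\end{proposition}

\begin{proof}
At switch $k$, let $g$ be the lead of $a_{k+1}$ over $a_{k+3}$. Let $h$ and $h'$ be the leads of $a_k$ over $a_{k-2}$ and $a_{k+2}$. Put $\gamma_k=u(a_{k+1},a_k)-u(a_{k-1},a_k)$. The next phase lasts $d=h'/\gamma_{k+1}$ and replaces $(g,h,h')$ by
\[
\Big(h+d\,[u(a_k,a_{k+1})-u(a_{k+4},a_{k+1})],\quad d\gamma_k,\quad g+d\,[u(a_{k+1},a_k)-u(a_{k+3},a_k)]\Big).
\]
This linear map has determinant $\gamma_k/\gamma_{k+1}$. Hence $\det T=1$ for every game near $(A^\circ,B^\circ)$.

Replace the payoff $0$ in rock--paper--scissors by $r$, for both players. All six maps are then equal, with characteristic equation
\[
2\nu^3-(1-r)\nu^2+(1+r)\nu-2=0 .
\]
At $r=0$ the roots are $1$ and $e^{\pm i\vartheta}$, where $\cos\vartheta=-1/4$. The root $1$ has eigenvector $(1,2,2)$ and derivative $-2/5$ in $r$. Since $\cos6\vartheta=-7/128$, the matrix $T$ has a simple eigenvalue $1$ and two non-real eigenvalues.

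For all nearby games, $T$ therefore has a real eigenvalue $\lambda$, depending smoothly on the payoffs, and two conjugate eigenvalues of modulus $\lambda^{-1/2}$. The eigenvector for $\lambda$ and its images under the successive phases are near $(1,2,2)$. So (a) and (b) hold, and the hexagon is stable whenever $\lambda>1$. The score differences at the points $z_l$ are bounded, while $|z_l|\ge c/(\lambda-1)$ by \eqref{eq:z0}. So the score differences on $\Gamma$ are $O(\lambda-1)$.

Finally, $d\lambda/dr=-12/5$ at $r=0$. By the symmetry $k\mapsto k+1$, each player's payoffs contribute half of this derivative. Every payoff matrix of player 2 is equivalent to one in $\mathcal D$. Thus $D\mapsto\lambda(A^\circ,D)$ has nonzero gradient at $B^\circ$. By the implicit function theorem, $\{D\in\mathcal V:1<\lambda(A',D)<1+\eta\}$ has measure at least $c\eta$, uniformly for $A'$ near $A^\circ$.
\end{proof}

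The second family is based on the matrix and itinerary
\[
B^*=\begin{pmatrix}0&0&1\\1&0&0\\0&1&-1\end{pmatrix},\qquad
(1,3),\ (3,3),\ (3,1),\ (3,2),\ (2,2),\ (2,1),\ (1,1).
\]
We call this itinerary the \emph{heptagon}.

\begin{proposition}\label{pr:hept}
There is $C_2>1$ such that, for all $A'$ near the identity, $B'$ near $B^*$ and small $\eps>0$, the heptagon is stable in the game $(A'\operatorname{diag}(1,1,1/\eps),B')$. On its polygon, $x_1,x_2,x_3,y_1,y_2$ and $y_3/\eps$ all lie in $[1/C_2,C_2]$.
\end{proposition}

\begin{proof}
We record each strategy's deficit from its owner's highest score. Start with row deficits $(0,q,g)$ and column deficits $(0,p,0)$. The first two phases last $\eps h_1$ and $\eps h_2$, where
\[
h_1=\frac{g}{A'_{33}-A'_{13}},\qquad h_2=h_1\,\frac{B'_{13}-B'_{11}}{B'_{31}-B'_{33}} .
\]
During these phases the row scores change by amounts independent of $\eps$, and the column scores change by $O(\eps)$. So $T$ extends continuously to $\eps=0$. At $A'=\mathrm{Id}$, $B'=B^*$ and $\eps\to0$, the successive phases give the following deficits.
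\[
\begin{array}{c|c|c|c}
\text{profile}&\text{duration}&\text{rows}&\text{columns}\\\hline
(1,3)&\eps g&(0,\,q,\,0)&(0,\,p,\,0)\\
(3,3)&\eps g&(g,\,g+q,\,0)&(0,\,p,\,0)\\
(3,1)&p&(g-p,\,g+q,\,0)&(0,\,0,\,p)\\
(3,2)&g+q&(g-p,\,0,\,0)&(g+q,\,0,\,2g+2q+p)\\
(2,2)&g+q&(2g+q-p,\,0,\,g+q)&(0,\,0,\,2g+2q+p)\\
(2,1)&2g+q-p&(0,\,0,\,g+q)&(0,\,2g+q-p,\,4g+3q)\\
(1,1)&4g+3q&(0,\,4g+3q,\,5g+4q)&(0,\,2g+q-p,\,0)
\end{array}
\]
Thus $T(g,q,p)=(5g+4q,\,4g+3q,\,2g+q-p)$, with eigenvalues $4\pm\sqrt{17}$ and $-1$. The leading eigenvector is
\[
g=1,\qquad q=\frac{\sqrt{17}-1}4,\qquad p=\frac{2+q}{5+\sqrt{17}},
\]
and it satisfies $0<p<g$. The table shows that every deficit required by (b) to be positive is positive in the limit, with one exception. The exception is the deficit of column 1 at the first switch. It equals $\eps h_1(B'_{13}-B'_{11})$, which is positive for $\eps>0$. Stability follows by continuity, and the bounds on the coordinates follow from \eqref{eq:z0}.
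\end{proof}

The last tool counts subgames. Let $\mu$ be the law of three independent payoffs. A \emph{pattern} consists of sets $Q\subset G\subset\R^3$ and a set $S$ of pairs of matrices, the first $3\times3$ with rows in $Q$ and the second $3\times m$. Write $\PP(S)$ for the probability that a pair of matrices with i.i.d.\ entries lies in $S$.

Let $I\subset[K]$ and $J\subset[m]$ have three elements each, listed in increasing order. Let $B^{IJ}$ consist of the rows $I$ of $B$, with the columns $J$ moved to the front. The pattern \emph{occurs at} $(I,J)$ if $(A_{IJ},B^{IJ})\in S$ and $A_{iJ}\notin G$ for all $i\notin I$.

\begin{proposition}\label{pr:count}
Let $(Q_k,G_k,S_k)$, $1\le k\le N\le(\log K)^C$, be patterns with the following properties.
\begin{enumerate}
\item[(i)] The sets $Q_k$ are disjoint, and $\mu(G_k)\le C/K$.
\item[(ii)] There is $R\subset\R^3$ with $\mu(R)\le(\log K)^C/m$ that contains the first three columns of the second matrix of every pair in every $S_k$.
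\item[(iii)] Uniformly, $\PP(A_{1J}\in G_k,\,A_{1J'}\in G_{k'})$ is $o(1/K)$ if $J=J'$ and $k\ne k'$, and at most $K^{-1-c}$ if $J\ne J'$.
\end{enumerate}
If $\Lambda=K^3m^3\sum_k\PP(S_k)\to\infty$, then whp a pattern occurs at $c\Lambda$ or more distinct pairs $(I,J)$.
\end{proposition}

\begin{proof}
Let $E$ be the event that pattern $k$ occurs at $(I,J)$, and let $X$ count the events of this form that hold. By (i), they hold at distinct pairs $(I,J)$. Also
\[
\PP(E)=\PP(S_k)(1-\mu(G_k))^{K-3}\ge c\,\PP(S_k),
\]
so $\EE X\ge c\Lambda$. Let $E'$ be a different event, indexed by $(I',J',k')$. There are three cases.

First suppose $J=J'$, and either $k=k'$ or $I\cap I'\neq\varnothing$. Then $E\cap E'$ is empty, because $Q_k\subset G_k$ and the sets $Q_k$ are disjoint.

Next suppose $I\cap I'=\varnothing$ and $(J,k)\ne(J',k')$. Different rows are independent, so (iii) gives
\[
\PP(E\cap E')\le\PP(S_k)\PP(S_{k'})\big(1-\mu(G_k)-\mu(G_{k'})+o(1/K)\big)^{K-6}=(1+o(1))\PP(E)\PP(E').
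\]

Finally suppose $I\cap I'\ne\varnothing$ and $J\ne J'$. Each row of $A$ in $I\cup I'$ contributes a factor at most $C/K$ to $\PP(E\cap E')$, and a shared row contributes at most $K^{-1-c}$. Each column of $B$ in $J\cup J'$ contributes at most $(\log K)^C/m$. For given sizes of the unions there are at most $CN^2K^{|I\cup I'|}m^{|J\cup J'|}$ such pairs. Their total probability is at most $K^{-c}(\log K)^C=o(1)$.

Hence $\operatorname{Var}X\le\EE X+o((\EE X)^2)$, and Chebyshev's inequality completes the proof.
\end{proof}

\section{Normal and bounded payoffs: proof of Theorem~\ref{th:main} (1)}

In each case we construct patterns whose occurrence at $(I,J)$ produces a trap supported on $I\times J$. Traps with different supports are different, so Proposition~\ref{pr:count} then gives the result.

\medskip\noindent\textbf{Normal payoffs.}
We may take $F$ to be standard normal, with density $\phi$ and upper tail $\bar\Phi$. For $n\ge3$ define $b_n$ by $\bar\Phi(b_n)=1/n$. Then $b_n\asymp\sqrt{\log n}$ and $\phi(b_n)\asymp b_n/n$. Put $b=b_K$.

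For a unit vector $v\in\R^3$, write $a^\perp=a-(a\cdot v)v$ and define
\begin{align*}
Q_n(v)&=\{a:\ |a\cdot v-b_n|\le1/b_n,\ \|a^\perp\|\le3\},\\
G_n(v)&=\{a:\ a\cdot v\ge b_n-C_1(1+\|a^\perp\|)/b_n\}.
\end{align*}
Here $C_1=1+3C_0$, and $C_0$ is fixed below. If $w=v+w^\perp$ with $\|w^\perp\|\le C_0/b_n$, then
\begin{equation}\label{eq:guard}
a\cdot w\ge b_n-C_1/b_n>a'\cdot w\qquad\text{for all }a\in Q_n(v),\ a'\notin G_n(v).
\end{equation}
Proposition~\ref{pr:gauss} in the Appendix shows that $\mu(G_n(v))\le\min(C/n,1-c)$.

Choose unit vectors $v_1,\dots,v_N$ in a small fixed neighbourhood of $(1,1,1)/\sqrt3$, at mutual distance at least $(\log b)/b$, with $N\asymp(b/\log b)^2$. Put $Q_k=Q_K(v_k)$ and $G_k=G_K(v_k)$. We define $S_k$ by three requirements.

\emph{The first matrix.} Its rows lie in $Q_k$, and subtracting $bv_k$ from each row leaves a matrix $A'\in\mathcal U$. The rows of $A^\circ$ have norm $\sqrt2$ and are nearly orthogonal to $v_k$. So it suffices that each row $a$ has $|a\cdot v_k-b|\le1/b$, with $a^\perp$ in a certain disc of fixed radius. The probability is at least $c(\phi(b)/b)^3\ge cK^{-3}$.

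\emph{The first three columns of the second matrix.} Write them as $\bar a+D_j$, $j=1,2,3$, where $\bar a$ is their mean. Then $D\in\mathcal D$ is a nondegenerate normal vector, independent of $\bar a\sim N(0,\mathrm{Id}/3)$. We require $D$ to lie in the set given by Proposition~\ref{pr:hex} for $A'$ and $\eta=1/b$. This has probability at least $c/b$.

Let $v'$ be the positive unit vector orthogonal to the $D_j$. It exists because $D$ is near $B^\circ$. We also require that $|\bar a\cdot v'-b_m|\le1/b_m$ and that the component of $\bar a$ orthogonal to $v'$ has norm at most $1$. Given $D$, this has probability at least
\[
c\,\phi(b_m)^3/b_m\ge c\,m^{-3}\log m .
\]
The three columns then lie in $Q_m(v')$.

\emph{The other $m-3$ columns.} They lie outside $G_m(v')$. This has probability at least $c$.

Altogether $\PP(S_k)\ge cK^{-3}m^{-3}(\log m)/b$, and so
\[
\Lambda\ge c\,b\log m/(\log b)^2 .
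\]

Suppose that pattern $k$ occurs at $(I,J)$. The subgame is equivalent to $(A',D)$, so its hexagon is stable, with score differences $O(1/b)$ on its polygon $\Gamma$. The three rows also have score differences $O(1/b)$ against $v_k$, and the three columns have equal scores against $v'$. Near rock--paper--scissors, the score differences are an invertible affine function of the opponent's mixed strategy. Hence, for $(x,y)\in\Gamma$, the directions of $y$ and $x$ are within $O(1/b)$ of $v_k$ and $v'$ respectively. The implied constants do not involve $C_1$, and $b\ge b_m$. We can therefore choose $C_0$ so that \eqref{eq:guard} applies to both players. No outside strategy is then a best response on $\Gamma$, and $\Gamma$ is a trap by Lemma~\ref{le:trap}.

It remains to check the hypotheses of Proposition~\ref{pr:count}. Points of $Q_k$ have direction within $C/b$ of $v_k$, so the $Q_k$ are disjoint and (i) holds. For (ii) take $R=\{a:\|a\|\ge b_m-1/b_m\}$, which has $\mu(R)\le C(\log m)/m$.

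For (iii), embed $v_k$ and $v_{k'}$ in $\R^m$ using the coordinates $J$ and $J'$, and let $\tau/b$ be their distance. By Proposition~\ref{pr:gauss}, the probability in (iii) is at most $CK^{-1}e^{-c\tau^2}$. If $J=J'$ and $k\ne k'$, then $\tau\ge\log b$. If $J\ne J'$, then $\tau\ge b/2$, because every coordinate of $v_k$ exceeds $1/2$. This proves (iii), and the normal case follows.

\medskip\noindent\textbf{Payoffs of bounded type.}
Translate $F$ so that $x_F=0$. For $1\le k\le N=\lfloor\sqrt{\log K}\rfloor$, put
\[
\eps_k=(\log K)^{-k},\qquad s=(\eps_kK^{-1/\kappa})^{1/3},\qquad(s_1,s_2,s_3)=(s,s,s/\eps_k).
\]
Then $(s_1s_2s_3)^\kappa=1/K$, and each $s_j^\kappa$ is $K^{-1/3+o(1)}$. With $C_1=9C_2^2$, define
\[
Q_k=\prod_{j=1}^3[-3s_j,-s_j/2],\qquad G_k=\prod_{j=1}^3[-C_1s_j,0],\qquad R=[-C_1s',0]^3 .
\]
Here $s'=c_0m^{-1/(3\kappa)}$, with $c_0$ small enough that $\mu(R)\le1/m$ and the density estimate holds on $R$.

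Let $\mathbf 1$ be the $3\times3$ matrix of ones. A pair belongs to $S_k$ if
\begin{itemize}
\item the first matrix is $(A'-2\cdot\mathbf 1)\operatorname{diag}(s_1,s_2,s_3)$;
\item the first three columns of the second form $s'(B'-2\cdot\mathbf 1)$;
\item its other columns lie outside $R$.
\end{itemize}
Here $A'$ and $B'$ range over small fixed neighbourhoods in which Proposition~\ref{pr:hept} applies. The three requirements have probabilities at least $cK^{-3}$, $cm^{-3}$ and $c$. Hence $\Lambda\ge cN$.

If pattern $k$ occurs, the subgame is equivalent to $(A'\operatorname{diag}(1,1,1/\eps_k),B')$, so its heptagon is stable. On the polygon, each $s_jy_j$ lies in $[s/C_2,C_2s]$. The three rows of the subgame therefore have score at least $-9C_2s$. All payoffs are nonpositive, so a row outside $G_k$ has score less than $-C_1s/C_2=-9C_2s$. Likewise, the three columns have score at least $-4s'$, and a column outside $R$ has score less than $-9C_2s'$. By Lemma~\ref{le:trap} the polygon is a trap.

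Increasing $k$ by one multiplies $s_1$ by $(\log K)^{-1/3}$. So the $Q_k$ are disjoint, and $\mu(G_k\cap G_{k'})=o(1/K)$ for $k\neq k'$. If $J\ne J'$, the event in (iii) constrains at least four entries, so it has probability at most $K^{-4/3+o(1)}$. The remaining hypotheses of Proposition~\ref{pr:count} hold by construction. \qed

\section{Heavy tails: proof of Theorem~\ref{th:main} (2)}

Again write $u(r,a)$ for the payoff of a strategy $r$ against an opposing strategy $a$. Let $\beta(a)$ be the best response to $a$, and put
\[
M_a=u(\beta(a),a),\qquad\xi(r,a)=u(r,a)/M_a .
\]
The values $\beta(a)$ are independent and uniform, and they are independent of the $M_a$. Set
\[
\ell=\lceil\log^2K\rceil,\qquad M_*=(K/\ell)^{1/\alpha},\qquad\gamma=\min(1,1/\alpha).
\]
Whp every $M_a$ is at least $M_*$ and every payoff is at most $K^{3/\alpha}$ in absolute value. We assume this from now on. Almost surely no ties ever occur.

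The \emph{weight} $w(a)$ of a strategy is $M_a$ times the number of times it has been played. The score of $r$ is then $\sum_aw(a)\xi(r,a)$. For a set $\W$ of strategies of one player, let
\[
\sigma(\W)=1.05^{-\ell}+\sum_{a\ne a'\in\W}|\xi(\beta(a'),a)| .
\]
Call $\W$ \emph{clean} if $\beta$ is injective on $\W$, $\sigma(\W)\le1/100$, and
\[
\sum_{a\in\W}\xi(r,a)^+\le1-3\sigma(\W)\qquad\text{for all }r\notin\beta(\W).
\]

Suppose that $\W$ is clean, that $W$ is the largest weight in $\W$, and that the owner's other strategies have weight at most $1.1^{-\ell}W$. Those strategies contribute at most $K^{1+3/\alpha}1.1^{-\ell}W\le1.05^{-\ell}W$ to any score. With $\sigma=\sigma(\W)$, it follows that
\begin{equation}\label{eq:scores}
|\mathrm{score}(\beta(a))-w(a)|\le\sigma W\ \ (a\in\W),\qquad
\mathrm{score}(r)\le(1-2\sigma)W\ \ (r\notin\beta(\W)).
\end{equation}

Consider a best-response sequence $a_0,a_1,\dots$, where $a_{k+1}=\beta(a_k)$, and a set $\mathcal O$ of \emph{old} strategies that contains none of $a_0,\dots,a_{2\ell+2}$. Write $M_k=M_{a_k}$. Let $\W_k$ consist of those $a_k,a_{k-2},\dots,a_{k-2\ell}$ that have nonnegative index. If $k\le2\ell+1$, add to it the old strategies of the same player. Put $\sigma_k=\sigma(\W_k)$. The sequence is \emph{good} if its eventual period is at least $4\ell$ and, for all $k\ge2$,
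\begin{equation}\label{eq:good}
\W_k\text{ is clean}\qquad\text{and}\qquad\sigma_k\le\frac{M_*}{100\max(M_{k-1},M_{k+1})} .
\end{equation}

\begin{lemma}\label{le:follow}
Suppose that the sequence is good and that, at some time, FP is about to play $\{a_1,a_2\}$ having played only $a_0$, $a_1$ and old strategies. Suppose also that, for $j=0,1$, the weight of $a_j$ is positive and at least $1+20\sigma_{j+2}$ times that of every old strategy of the same player. Then FP does not converge.
\end{lemma}

\begin{proof}
We show that FP passes through phases $k=2,3,\dots$, in which it plays $\{a_{k-1},a_k\}$ for $d_k\ge1$ rounds. Let $w_0$ be the initial weight of $a_0$. For $j\ge1$, let $w_j$ be the weight of $a_j$ at the end of phase $j+1$. Put $\rho_j=M_{j-1}/M_{j+1}$. We prove at the same time that
\begin{equation}\label{eq:growth}
w_j\ge(1+\rho_j/5)\,w_{j-2}\qquad(j\ge2).
\end{equation}
Suppose that phase $k$ has begun and that \eqref{eq:growth} holds for $j\le k-2$.

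The product of $\ell$ consecutive terms $\rho_j$ of the same parity telescopes, so its $\ell$-th root is at least $1/2$. Since $\prod_j(1+x_j)\ge(1+(\prod_jx_j)^{1/\ell})^\ell$, we get $w_{k-2}\ge1.1^\ell w_{k-2\ell-2}$ whenever $k\ge2\ell+2$. So the owner's strategies outside $\W_k$ have weight at most $1.1^{-\ell}w_{k-2}$. The same bound holds for $a_k$ at the start of the phase.

Every member of $\W_k$ other than $a_k$ and $a_{k-2}$ has weight at most
\[
w_{k-2}/(1+20\sigma_k)\le(1-3\sigma_k)w_{k-2}.
\]
For $k=2,3$ this is the hypothesis. For $k\ge4$ it follows from \eqref{eq:growth}, because $\rho_{k-2}\ge100\sigma_k$.

Now apply \eqref{eq:scores} with $W=\max(w(a_k),w_{k-2})$. Throughout the phase, every strategy of the opponent other than $a_{k-1}$ and $a_{k+1}$ is at least $\sigma_kW$ below her best. Meanwhile $a_k=\beta(a_{k-1})$ remains a best response for as long as $a_{k-1}$ is played. So the phase ends with a switch from $a_{k-1}$ to $a_{k+1}$, which begins phase $k+1$.

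By \eqref{eq:scores}, the switch requires $w(a_k)\ge(1-2\sigma_k)w_{k-2}$, and it happens at the latest when $w(a_k)$ exceeds $2w_{k-2}$. Hence
\begin{equation}\label{eq:dur}
w_{k-2}/2\le M_kd_k\le2w_{k-2}+M_k .
\end{equation}
Suppose that $j\ge2$ and phases $j$ and $j+1$ are complete. Using \eqref{eq:dur} twice, together with $w_{j-1}\ge M_{j-1}d_j$, we get
\[
M_jd_{j+1}\ge\frac{M_jw_{j-1}}{2M_{j+1}}\ge\frac{\rho_j}2M_jd_j\ge\frac{\rho_j}4w_{j-2}.
\]
Therefore $w_j\ge(1-2\sigma_j+\rho_j/4)w_{j-2}$. Since $\sigma_j\le\rho_j/100$, this gives \eqref{eq:growth} and completes the induction.

For the rest of the proof, constants depend on the game. At the start of phase $k$, the quantity $w_{k-2}$ is its owner's largest weight, so it is comparable to the time $t$. By \eqref{eq:dur}, so is $d_k$. Each strategy on the eventual cycle therefore has empirical frequency bounded below at all large times. But during phase $k$, the strategy $a_{k+3}$ is at least $\sigma_kW\ge ct$ below the best. So at every large time, some player can gain a fixed amount by deviating from $z(t)/t$.
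\end{proof}

Proposition~\ref{pr:heavy} in the Appendix shows that \eqref{eq:good} holds whp, provided that the sequence and $\mathcal O$ are determined by $\beta$, the set $\mathcal O$ has bounded size, $\beta$ is injective on every $\W_k$, and the sequence has at most $K^{\gamma-c}$ distinct terms.

\medskip\noindent\textbf{Some starting profile fails.}
The expected number of cycles of $\beta$ of length $2j$ is $j^{-1}\prod_{i<j}(1-i/K)^2$; see also \cite{PHF,KLZ}. Its sum over $2\ell\le j\le K^{\gamma/4}$ tends to infinity. Distinct cycles are disjoint, and disjoint cycles occur independently. So the variance of the number of such cycles is at most its mean, and whp there is one. Choose it as a function of $\beta$. Whp it is good, with $\mathcal O=\varnothing$.

Start FP at two consecutive terms $\{a_0,a_1\}$ of the cycle. The next profile is $\{a_1,a_2\}$, and Lemma~\ref{le:follow} applies.

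\medskip\noindent\textbf{The profile $(1,1)$ fails when $\alpha<2$.}
Let $i_1$ be row 1 and $j_1$ column 1, and put $i_{k+1}=\beta(j_k)$ and $j_{k+1}=\beta(i_k)$. These strategies form two best-response sequences. Until a repetition occurs, each new term is uniform. So whp each sequence has at most $\sqrt K\log K$ distinct terms and period at least $4\ell$, and the first $4\ell$ terms of the two sequences are all distinct. Note that $\gamma>1/2$.

Fix $n$. By Proposition~\ref{pr:heavy}, whp the sets $\{i_1,\dots,i_n\}$ and $\{j_1,\dots,j_n\}$ are clean with $\sigma\le K^{-c}$. The corresponding $2n$ variables $M_a/K^{1/\alpha}$ converge in law to independent Fr\'echet variables. Their limit law is continuous. So whp any two positive weights that different strategies can have during the first $n$ rounds differ by a factor of at least $1+K^{-c/2}$. By \eqref{eq:scores}, during these rounds each player plays the best response to the opponent's heaviest strategy.

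Under this rule the players play $(i_1,j_1)$, and then $(i_2,j_2)$ until $i_2$ or $j_2$ becomes its owner's heaviest strategy. If both do so in the same round, play moves to $(i_3,j_3)$, and so on.

In the Fr\'echet limit, $i_k$ needs $1+\lfloor W/M_{i_k}\rfloor$ rounds, where $W\ge M_{i_1}$ is player 1's largest weight so far. The variable $M_{i_k}$ is independent of the past and of $M_{j_k}$. The largest atom of $\lfloor W/M_{i_k}\rfloor$ is bounded away from one, uniformly in $W\ge M_{i_1}$. So almost surely there is a stage $k$ at which one of $i_k,j_k$ becomes heaviest strictly before the other. In the original game, this therefore happens within $n$ rounds with a probability that tends to one as first $K\to\infty$ and then $n\to\infty$.

Suppose that $i_k$ is first; the other case is symmetric. Put $a_0=j_{k-1}$ and $a_1=i_k$, and let $\mathcal O$ be the set of the other strategies played so far. Given $\beta$, there are boundedly many possibilities for $(a_0,\mathcal O)$. Whp all of them give good sequences with $\sigma_2,\sigma_3\le K^{-c}$. The strategies $a_0$ and $a_1$ are heaviest by a factor $1+K^{-c/2}$, and the next profile is $\{a_1,a_2\}$. Lemma~\ref{le:follow} shows that FP does not converge. \qed

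\section{Appendix}

We prove the two estimates postponed from Sections 4 and 5.

\begin{proposition}\label{pr:gauss}
We have $\mu(G_n(v))\le\min(C/n,1-c)$ for all $n\ge3$. Let $v,v'$ be unit vectors in $\R^m$ supported on the triples $J,J'$, and suppose that $\tau=b\|v-v'\|\ge32$. Then, for large $K$, a standard normal vector $a\in\R^m$ satisfies
\[
\PP\big(a_J\in G_K(v),\ a_{J'}\in G_K(v')\big)\le CK^{-1}e^{-c\tau^2}.
\]
\end{proposition}

\begin{proof}
For $t\ge0$ we have $\phi(b_n-t)\le\phi(b_n)e^{b_nt}$. Hence $\bar\Phi(b_n-s/b_n)\le Ce^{2s}/n$ for $s\ge0$. Take $s=C_1(1+\|a^\perp\|)$, which is independent of $a\cdot v$ and has Gaussian tails. Integrating gives $\mu(G_n(v))\le C/n$. For each of the finitely many $n$ with $C/n>1/2$, the complement of $G_n(v)$ has positive measure, independent of $v$. This proves the first claim.

The same integration, restricted to $s>\tau$, shows that the part of $G_K(v)$ on which $a\cdot v<b-\tau/b$ has measure at most $CK^{-1}e^{-c\tau^2}$. The same holds for $v'$.

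It remains to consider the event that both $a\cdot v$ and $a\cdot v'$ are at least $b-\tau/b$. Let $w$ be the unit vector along $v+v'$. We have $\|v+v'\|^2=4-\tau^2/b^2$ and $32\le\tau\le2b$. So on this event
\[
a\cdot w\ge\Big(b-\frac\tau b\Big)\Big(1+\frac{\tau^2}{8b^2}\Big)\ge b+\frac{\tau^2}{16b}.
\]
This has probability at most $e^{-\tau^2/16}/K$, because $\bar\Phi(b+t)\le e^{-bt}\bar\Phi(b)$.
\end{proof}

\begin{proposition}\label{pr:heavy}
Condition on $\beta$ and on values $M_a\in[M_*,K^{3/\alpha}]$. Let $\W$ be a set of at most $2\ell$ strategies of one player on which $\beta$ is injective. Then, for $s\ge2\cdot1.05^{-\ell}$,
\[
\PP(\sigma(\W)>s)\le K^{-1+o(1)}s^{-\alpha},\qquad\PP(\W\text{ is not clean})\le K^{-\gamma+o(1)} .
\]
Consequently, \eqref{eq:good} holds whp under the conditions stated after Lemma~\ref{le:follow}.
\end{proposition}

\begin{proof}
Under the conditioning, the variables $\xi(r,a)$ with $r\ne\beta(a)$ are independent and less than one. Each has density at most $2M_af(M_ax)\le K^{-1+o(1)}|x|^{-1-\alpha}$. Hence
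\[
\PP(|\xi(r,a)|>s)\le K^{-1+o(1)}s^{-\alpha},\qquad\EE\min(|\xi(r,a)|,1)\le K^{-\gamma+o(1)} .
\]
The sum defining $\sigma(\W)$ has at most $4\ell^2=K^{o(1)}$ such terms, which gives the first bound.

Suppose that $\sigma(\W)\le1/100$ but some $r\notin\beta(\W)$ violates the last condition in the definition of a clean set. Then some $a\in\W$ satisfies both $\xi(r,a)\ge1/(4\ell)$ and $\xi(r,a)>1-Y$, where
\[
Y=3\sigma(\W)+\sum_{a'\in\W\setminus\{a\}}\xi(r,a')^+ .
\]
The variable $Y$ is independent of $\xi(r,a)$, whose density on $[1/(4\ell),1]$ is at most $K^{-1+o(1)}$. For fixed $r$ and $a$, the probability is therefore at most
\[
K^{-1+o(1)}\,\EE\min(Y,1)\le K^{-1-\gamma+o(1)}.
\]
Summing over $r$ and $a$ gives the second bound.

Finally, consider a sequence with $n\le K^{\gamma-c}$ distinct terms. It gives at most $n+O(\ell)$ distinct conditions in \eqref{eq:good}. By the two bounds, the conditional probability that one of them fails is at most
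\[
nK^{-\gamma+o(1)}+K^{-1+o(1)}\sum_a(M_a/M_*)^\alpha ,
\]
where the sum is over the distinct terms. Before conditioning on the $M_a$, we have $\PP((M_a/M_*)^\alpha>t)\le C\ell/t$, and the $M_a$ are independent of $\beta$. So the summands, truncated at $K^3$, have mean $K^{o(1)}$. By Markov's inequality the sum is whp at most $nK^{o(1)}$, and the displayed bound tends to zero.
\end{proof}

\end{document}
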